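\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\langle p\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of global well-posedness for a nonlinear
relativistic Fokker--Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short deterministic proof of Calogero's global well-posedness
theorem for a nonlinear relativistic Fokker--Planck equation.
Existence and uniqueness follow from one duality estimate, which holds
even when the diffusion coefficient vanishes. The solution is therefore
obtained on an arbitrary time interval by a single contraction argument.
The lower bound on the diffusion coefficient is derived separately, in a
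stronger form, from the Cauchy--Schwarz inequality in $\R^4$.
\end{abstract}

%===========================================================
\section{Introduction}
%===========================================================

In~\cite{Cal25}, Calogero proposed a Lorentz invariant model of kinetic
diffusion that respects the conservation of particle number, energy and
momentum. He then solved the Cauchy problem for spatially homogeneous
solutions in~\cite{Cal26}. The aim of this paper is to prove that result
by simpler means.

The unknown is a probability density $G(t,p)$ on momentum space $\R^3$,
evolving according to
\begin{equation}\label{PDE}
\partial_tG=\Phi_G\nabla\cdot(D\nabla G)+\nabla\cdot(W_GG),
\qquad D(p)=\frac{I+p\otimes p}{\pp},
\end{equation}
where $\nabla=\nabla_p$ and $\pp=\sqrt{1+|p|^2}$. With $v=p/\pp$ and a
constant $\mu>0$, the coefficients are
\[
\Phi_G=\frac\mu3\left[1-\int\frac{G}{\pp\beta_G}\,dp\right],
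\qquad
W_G=\mu\left(v-\frac{j_G}{\pp\beta_G}\right),
\]
where $j_G=\int vG\,dp$ and $\beta_G=\pp-j_G\cdot p$. Integrals in $p$
extend over $\R^3$ unless otherwise indicated. The energy, the momentum
and the energy tail of $G$ are
\[
E_G=\int\pp G\,dp,\qquad P_G=\int p\,G\,dp,\qquad
\mathcal T_R(G)=\int_{\pp>R}\pp G\,dp .
\]
Weak solutions are understood as in~\cite{Cal26}; see
Definition~\ref{weakdef} below.

\begin{theorem}[Global well-posedness]\label{mainthm}
Let $G_0\in L^1(\R^3)$ be a probability density with finite energy, and
set $E=E_{G_0}$, $P=P_{G_0}$. Then $\Delta:=E^2-|P|^2-1$ is positive,
and~\eqref{PDE} has exactly one global weak solution
$G\in C([0,\infty);L^1(\R^3))$ with initial data $G_0$ and with values
in the probability densities. This solution satisfies
\begin{equation}\label{conservation}
E_{G(t)}=E,\qquad P_{G(t)}=P,\qquad t\geq0,
\end{equation}
\begin{equation}\label{tails}
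\lim_{R\to\infty}\sup_{0\leq t\leq T}\mathcal T_R(G(t))=0,\qquad T>0,
\end{equation}
and, for all $R>1$ and $t\geq0$,
\begin{equation}\label{Phibound}
\Phi_{G(t)}
\geq\frac{2\mu}{3R}\left(\frac{\Delta}{4E}-\mathcal T_R(G(t))\right)_+
\geq\frac{9\mu}{8R^2}\left(\frac{\Delta}{4E}-\mathcal T_R(G(t))\right)_+^2 .
\end{equation}
On each interval $[0,T]$, the coefficient $\Phi_{G(t)}$ is bounded below
by some $\delta_T>0$.
\end{theorem}

This is \cite[Theorem~1]{Cal26}, strengthened by the middle term
in~\eqref{Phibound}. The further results of that paper, on
regularization and on even initial data, are not discussed here.

The proof in~\cite{Cal26} represents the equation with frozen
coefficients by a stochastic differential equation. It relies on
stochastic flows of diffeomorphisms, the superposition principle and
Wasserstein coupling estimates. The noise has amplitude $\sqrt{2\Phi}$,
which is Lipschitz in $\Phi$ only away from zero. The solution is thus
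first constructed locally in time, and is then continued by means of a
tail estimate and a lower bound on $\Phi_G$.

We compare generators instead, and these are affine in $\Phi$. Testing
two solutions against a solution of the backward equation gives an
estimate, Proposition~\ref{duality}, in which no lower bound on $\Phi$
appears. It yields uniqueness for the frozen equation, its solvability
for $L^1$ data, and a contraction on any interval $[0,T]$. No
continuation argument is needed. Property~\eqref{tails} then follows
from Dini's theorem, while~\eqref{Phibound} is an elementary inequality
valid for every density of finite energy. The only facts from PDE theory
that we quote are the classical existence theorem and the maximum
principle for uniformly parabolic equations with smooth bounded
coefficients.

Several ingredients come from earlier work. From~\cite{Cal26} we keep
the idea of a fixed point for the pair $(\Phi_G,j_G)$, the
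bound~\eqref{Fbound}, the splitting of momentum space at $\pp=R$, and
the computation behind the conservation laws, which goes back
to~\cite{Cal25}. The duality argument is Holmgren's method. It was
applied to nonlinear Fokker--Planck equations by Manita, Romanov and
Shaposhnikov~\cite{MRS}, and Kolokoltsov~\cite{Kol10,Kol11} used it to
obtain contractions in the dual of $C^2$. The derivative estimate in
Lemma~\ref{classical} is Oleinik's version of Bernstein's
method~\cite{Ole}, see also \cite[Section~3.2]{SV}; we include its
proof.

%===========================================================
\section{Preliminaries}
%===========================================================

We write $C_b^\infty$ for the smooth functions that are bounded together
with each of their derivatives, and
$\|f\|_{C^k}=\sum_{|\alpha|\leq k}\sup|\partial^\alpha f|$.
For $|a|<1$, put
\[
F_a(p)=\frac{1}{\pp(\pp-a\cdot p)}=\frac{1-|v|^2}{1-a\cdot v},
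\qquad V_a=\mu(v-aF_a).
\]
Then $\Phi_G=\frac\mu3(1-\int F_{j_G}G\,dp)$ and $W_G=V_{j_G}$.
Since $1-a\cdot v\geq1-|v|$,
\begin{equation}\label{Fbound}
0<F_a\leq2,\qquad |V_a|\leq3\mu .
\end{equation}
Moreover $v\in C_b^\infty$. Hence, for $\gamma<1$, the functions $F_a$
and $V_a$ have bounded derivatives of every order in $(a,p)$ on
$\{|a|\leq\gamma\}\times\R^3$.

The coefficients $c=(\phi,a)$ will range over the convex sets
\[
\mathcal B=[0,\mu/3]\times\{|a|<1\},\qquad
\mathcal B_\gamma=[0,\mu/3]\times\{|a|\leq\gamma\}.
\]
Using $\nabla\cdot D=3v$, we write the associated generator and its
formal adjoint as
\begin{align*}
L_cu&=\phi\nabla\cdot(D\nabla u)-V_a\cdot\nabla u
=\phi D:\nabla^2u+(3\phi v-V_a)\cdot\nabla u,\\
L_c^*u&=\phi\nabla\cdot(D\nabla u)+\nabla\cdot(V_au)
=\phi D:\nabla^2u+(3\phi v+V_a)\cdot\nabla u+(\nabla\cdot V_a)u .
\end{align*}
The entries of $D$ are bounded by $\pp$, and so
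\begin{align}
|L_cu|&\leq C_\mu\bigl(|\nabla u|+\pp|\nabla^2u|\bigr),
&&c\in\mathcal B,\label{Lbound}\\
|L_cu-L_{\tilde c}u|&\leq C_{\mu,\gamma}\,|c-\tilde c|\,\pp\,\|u\|_{C^2},
&&c,\tilde c\in\mathcal B_\gamma.\label{LLip}
\end{align}

All the information that we need on the functional $c_G:=(\Phi_G,j_G)$
is contained in the next lemma.

\begin{lemma}\label{algebra}
Every probability density $G$ satisfies $c_G\in\mathcal B$. If $G$ has
finite energy $E$ and momentum $P$, then $|j_G|^2\leq1-E^{-2}$,
$\Delta=E^2-|P|^2-1>0$, and
\begin{equation}\label{static}
\Phi_G\geq\frac{2\mu}{3R}\left(\frac{\Delta}{4E}-\mathcal T_R(G)\right)_+,
\qquad R>1.
\end{equation}
\end{lemma}

\begin{proof}
Let $j=j_G$. Clearly $|j|<1$ and $\Phi_G\leq\mu/3$. Set
$m=\sqrt{1-|j|^2}$ and
\[
g(p)=\pp-j\cdot p-m .
\]
In Euclidean $\R^4$, the vector $(j,m)$ has length one and $(p,1)$ has
length $\pp$. By the Cauchy--Schwarz inequality, $0\leq g\leq2\pp$. In
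particular $F_j=1/(\pp(g+m))\leq1/(m\pp)$, whence
\begin{equation}\label{key}
0\leq\int\frac{g}{\pp}\,G\,dp
=m^2\left(1-\int\frac{G}{m\pp}\,dp\right)
\leq m^2\,\frac{3\Phi_G}{\mu}.
\end{equation}
Thus $\Phi_G\geq0$ and $c_G\in\mathcal B$.

Now let $E<\infty$. By~\eqref{key} and Jensen's inequality,
$m\geq\int\pp^{-1}G\,dp\geq1/E$, which is the bound on $j$. Since $\pp$
is strictly convex and $G\,dp$ is not a point mass, we have
$\langle P\rangle<E$, that is, $\Delta>0$. The Cauchy--Schwarz
inequality also gives $j\cdot P+m\leq\langle P\rangle$. Therefore
\[
\frac{\Delta}{2E}\leq\frac{\Delta}{E+\langle P\rangle}
=E-\langle P\rangle\leq\int gG\,dp
\leq R\int\frac{g}{\pp}\,G\,dp+2\mathcal T_R(G).
\]
Inserting~\eqref{key} and using $m\leq1$, we obtain~\eqref{static}.
\end{proof}

If $t\mapsto G(t)$ is an $L^1$ continuous curve of probability
densities, then $t\mapsto c_{G(t)}$ is continuous, by~\eqref{Fbound} and
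dominated convergence. The following definition therefore makes sense.

\begin{definition}[Weak solution]\label{weakdef}
Let $c\in C([0,T];\mathcal B)$. A curve of probability densities
$G\in C([0,T];L^1(\R^3))$ is a weak solution of the frozen equation
\begin{equation}\label{frozen}
\partial_tG=L_{c(t)}^*G
\end{equation}
with initial data $G_0$ if, for all
$\psi\in C_c^\infty([0,T)\times\R^3)$,
\begin{equation}\label{weak}
\int_0^T\!\!\int(\partial_t\psi+L_{c(t)}\psi)\,G\,dp\,dt
+\int\psi(0)\,G_0\,dp=0 .
\end{equation}
It is a weak solution of~\eqref{PDE} if this holds with $c(t)=c_{G(t)}$.
A global weak solution is one that is a weak solution on every interval
$[0,T]$.
\end{definition}

%===========================================================
\section{The frozen Fokker--Planck equation}
%===========================================================

Fix $T>0$. Choose $\chi\in C_c^\infty(\R^3)$ with $0\leq\chi\leq1$ and
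$\chi=1$ near the origin. The cutoffs $\chi_n(p)=\chi(p/n)$ satisfy
$|\partial^\alpha\chi_n|\leq C_\alpha\pp^{-|\alpha|}$ uniformly in
$n\geq1$. We first enlarge the class of test functions.

\begin{lemma}\label{test}
Let $G$ be a weak solution of~\eqref{frozen} with
$c\in C([0,T];\mathcal B)$ and $E_{G_0}<\infty$, and let $0<t\leq T$.
Then
\begin{equation}\label{energybound}
E_{G(t)}\leq E_{G_0}+C_0t,
\end{equation}
where $C_0$ depends only on $\mu$. If $u\in C^{1,2}([0,t]\times\R^3)$
satisfies $|u|+|\partial_su|\leq C\pp$ and
$|\nabla u|+|\nabla^2u|\leq C$, then
\begin{equation}\label{identity}
\int u(t)G(t)\,dp-\int u(0)G_0\,dp
=\int_0^t\!\!\int(\partial_su+L_{c(s)}u)\,G\,dp\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u$ has compact support. By mollification, we may
take $\psi=\eta(s)u(s,p)$ in~\eqref{weak}, where
$\eta\in C_c^\infty([0,t))$ is nonincreasing and $\eta(0)=1$. Letting
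$\eta\to1$ on $[0,t)$ and using the $L^1$ continuity of $G$, we
get~\eqref{identity}.

Apply this to $u=\chi_n\pp$. By~\eqref{Lbound},
$|L_c(\chi_n\pp)|\leq C_0$ uniformly in $n$, so Fatou's lemma
gives~\eqref{energybound}. For a general $u$ as in the statement, the
functions $\chi_nu$ obey bounds of the same form, uniformly in $n$. All
the integrands in~\eqref{identity} for $\chi_nu$ are then dominated by
$C\pp$ times the density, and~\eqref{energybound} allows us to let
$n\to\infty$.
\end{proof}

For the rest of this section we fix $\gamma<1$ and write
$\mathcal K=C([0,T];\mathcal B_\gamma)$. Constants may depend on $\mu$,
$\gamma$, $T$ and on the order of differentiation, but not on
$c\in\mathcal K$.

We shall use two classical facts about the equation
\begin{equation}\label{parabolic}
\partial_tu=S:\nabla^2u+b\cdot\nabla u+qu,
\end{equation}
where $S,b,q\in C_b^\infty([0,T]\times\R^3)$ and $S$ is symmetric and
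uniformly positive definite. First, for every $f\in C_b^\infty(\R^3)$
there is a solution $u\in C_b^\infty([0,T]\times\R^3)$ with $u(0)=f$
\cite[Chapter~IV, Theorem~5.1]{LSU}. Second, a bounded smooth
subsolution that is nonpositive at $t=0$ remains nonpositive
\cite[Chapter~2, Section~4]{Fri}.

\begin{lemma}\label{classical}
Let $c\in\mathcal K$ and $f\in C_b^\infty(\R^3)$. Each of the equations
$\partial_tu=L_{c(t)}u$ and $\partial_tu=L_{c(t)}^*u$ has a solution
$u\in C^{1,2}([0,T]\times\R^3)$ with $u(0)=f$ such that
\begin{equation}\label{Ck}
\|u(t)\|_{C^k}\leq C_k\|f\|_{C^k},\qquad 0\leq t\leq T,\quad k\geq0,
\end{equation}
and such that $u\geq0$ if $f\geq0$.
\end{lemma}

\begin{proof}
Choose smooth curves $c_n=(\phi_n,a_n)\in\mathcal K$ converging
uniformly to $c$. Let $u=u_n$ solve~\eqref{parabolic} with $u(0)=f$,
where $b$ and $q$ are the lower order coefficients of $L_{c_n}$ or of
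$L^*_{c_n}$, and
\[
S=\phi_n\chi_n^2D+\frac1nI=\sigma\sigma^T+\frac1nI,
\qquad
\sigma=\sqrt{\phi_n}\,\chi_n\,\pp^{-1/2}\,(\,I\mid p\,)\in\R^{3\times4}.
\]
By the maximum principle, $u\geq0$ if $f\geq0$. We have
$|\partial^\alpha\sigma|\leq C_\alpha\pp^{1/2-|\alpha|}$. Hence
$\nabla\sigma$ and every $p$-derivative of $S$ of positive order are
bounded uniformly in $n$. So are $b$, $q$ and each of their
$p$-derivatives. Fix $k\geq0$ and set
\[
\mathcal Q=\partial_t-S:\nabla^2-b\cdot\nabla,\qquad
z=\sum_{|\alpha|\leq k}(\partial^\alpha u)^2,\qquad
y=\sum_{|\alpha|\leq k}|\sigma^T\nabla\partial^\alpha u|^2 .
\]
Differentiating the equation, we find for $|\alpha|\leq k$ that
\[
\mathcal Q\,\partial^\alpha u
=\sum_{l=1}^3\alpha_l\,\partial_lS:\nabla^2\partial^{\alpha-e_l}u
+O(\sqrt z),
\]
because all other terms contain at most $k$ derivatives of $u$. The
identity
\[
\partial_lS:\nabla^2w
=2\sum_{i,r}(\partial_l\sigma_{ir})\,(\sigma^T\nabla\partial_iw)_r
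\]
shows that the sum over $l$ is $O(\sqrt y)$. Since
$\mathcal Q(w^2)\leq2w\,\mathcal Qw-2|\sigma^T\nabla w|^2$, it follows
that
\[
\mathcal Qz\leq C\sqrt z\,(\sqrt y+\sqrt z)-2y\leq C'z,
\]
with $C'$ independent of $n$. The maximum principle gives
$z\leq e^{C't}\sup z(0)$, which is~\eqref{Ck} for $u_n$.

By the equation, each $\partial_t\partial^\alpha u_n$ is then bounded on
compact sets, uniformly in $n$. By the Arzel\`a--Ascoli theorem, a
subsequence of $u_n$ converges locally uniformly together with all its
$p$-derivatives, and hence also with its time derivative. The limit is
the required solution.
\end{proof}

We come to the main estimate.

\begin{proposition}[Duality estimate]\label{duality}
Let $G$ and $H$ be weak solutions of~\eqref{frozen} with coefficients
$c,\tilde c\in\mathcal K$ and with initial data $G_0,H_0$ of finite
energy. For all $f\in C_b^\infty(\R^3)$ and $0\leq t\leq T$,
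\begin{equation}\label{dual}
\left|\int f\,(G(t)-H(t))\,dp\right|
\leq C\|f\|_{C^0}\|G_0-H_0\|_{L^1}
+C\|f\|_{C^2}\int_0^t|c(s)-\tilde c(s)|\,E_{H(s)}\,ds .
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume $t>0$. Lemma~\ref{classical}, applied to the
reversed curve $s\mapsto c((t-s)_+)$, provides a solution of
\[
\partial_su+L_{c(s)}u=0\quad\text{on }[0,t],\qquad u(t)=f,
\]
with $\|u(s)\|_{C^k}\leq C_k\|f\|_{C^k}$. By~\eqref{Lbound}, this
function is admissible in~\eqref{identity}. Writing~\eqref{identity} for
$G$ and for $H$ and subtracting, we get
\[
\int f\,(G(t)-H(t))\,dp
=\int u(0)(G_0-H_0)\,dp
+\int_0^t\!\!\int(L_{c(s)}u-L_{\tilde c(s)}u)\,H\,dp\,ds .
\]
The claim now follows from~\eqref{LLip}.
\end{proof}

\begin{proposition}[Well-posedness of the frozen equation]\label{linear}
For every $c\in\mathcal K$ and every probability density $G_0$ with
finite energy, \eqref{frozen} has a unique weak solution $G^c$ on
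$[0,T]$ with initial data $G_0$.
\end{proposition}

\begin{proof}
In~\eqref{dual}, take $\tilde c=c$ and the supremum over
$\|f\|_{C^0}\leq1$. This gives
\begin{equation}\label{L1}
\sup_{0\leq t\leq T}\|G(t)-H(t)\|_{L^1}\leq C\|G_0-H_0\|_{L^1},
\end{equation}
and uniqueness follows.

For existence, assume first that $G_0\in C_c^\infty(\R^3)$.
Lemma~\ref{classical} provides a classical solution $G\geq0$
of~\eqref{frozen}, which satisfies~\eqref{weak} by integration by parts.
To compute its mass, let $w=(1+\varepsilon\pp)^{-5}$ with
$\varepsilon>0$. Then $|\nabla w|+\pp|\nabla^2w|\leq C\varepsilon w$, so
that $|L_cw|\leq C\varepsilon w$ by~\eqref{Lbound}. Since $\|G(t)\|_{C^2}$
is bounded and $w=O(|p|^{-5})$, we may differentiate under the integral
and integrate by parts to obtain
\[
\left|\frac{d}{dt}\int wG\,dp\right|
=\left|\int(L_{c(t)}w)\,G\,dp\right|
\leq C\varepsilon\int wG\,dp .
\]
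Hence the ratio of $\int wG(t)\,dp$ to $\int wG_0\,dp$ lies between
$e^{-C\varepsilon t}$ and $e^{C\varepsilon t}$. Letting
$\varepsilon\downarrow0$ gives $\int G(t)\,dp=1$, by monotone
convergence. As $G$ is pointwise continuous, Scheff\'e's lemma yields
$G\in C([0,T];L^1(\R^3))$. Thus $G$ is a weak solution.

A general $G_0$ is an $L^1$ limit of probability densities in
$C_c^\infty(\R^3)$. By~\eqref{L1}, the corresponding solutions form a
Cauchy sequence in $C([0,T];L^1(\R^3))$. Their limit is a curve of
probability densities satisfying~\eqref{weak}.
\end{proof}

%===========================================================
\section{Proof of Theorem~\ref{mainthm}}
%===========================================================

%-----------------------------------------------------------
\subsection{Existence and uniqueness}
%-----------------------------------------------------------

Let $T>0$ be arbitrary. With $C_0$ as in~\eqref{energybound}, set
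\[
K=E+C_0T,\qquad \gamma=\sqrt{1-K^{-2}},\qquad
\mathcal K=C([0,T];\mathcal B_\gamma).
\]
Let $G$ be a weak solution of~\eqref{frozen} with initial data $G_0$,
for any $c\in C([0,T];\mathcal B)$. Then $E_{G(t)}\leq K$ by
Lemma~\ref{test}, and therefore $c_G\in\mathcal K$ by
Lemma~\ref{algebra}. This has two consequences. First,
\[
\mathcal F(c)(t)=c_{G^c(t)}
\]
defines a map of $\mathcal K$ into itself. Second, every weak solution
$G$ of~\eqref{PDE} on $[0,T]$ with initial data $G_0$ has
$c_G\in\mathcal K$, and so equals $G^{c_G}$ by
Proposition~\ref{linear}. The weak solutions of~\eqref{PDE} are thus
exactly the curves $G^c$ with $\mathcal F(c)=c$.

Let $c,\tilde c\in\mathcal K$, fix $t\in[0,T]$, and write $G=G^c(t)$,
$H=G^{\tilde c}(t)$. Then
\begin{align*}
j_G-j_H&=\int v\,(G-H)\,dp,\\
\Phi_H-\Phi_G&=\frac\mu3\int F_{j_G}\,(G-H)\,dp
+\frac\mu3\int(F_{j_G}-F_{j_H})\,H\,dp .
\end{align*}
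The last integral is at most $C|j_G-j_H|$ in absolute value. To the
other two we apply~\eqref{dual}, with $f=v_i$ and $f=F_{j_G}$, whose
$C^2$ norms are bounded in terms of $\gamma$. The result is
\[
|\mathcal F(c)(t)-\mathcal F(\tilde c)(t)|
\leq C_1\int_0^t|c(s)-\tilde c(s)|\,ds,
\]
where $C_1$ depends only on $\mu$, $E$ and $T$. Hence $\mathcal F$ is a
contraction with constant $1/2$ for the complete metric
$\sup_te^{-2C_1t}|c(t)-\tilde c(t)|$ on $\mathcal K$, and it has exactly
one fixed point. So~\eqref{PDE} has a unique weak solution on $[0,T]$.
By uniqueness, the solutions for different $T$ agree, and they define
the unique global weak solution $G$.

%-----------------------------------------------------------
\subsection{Conservation laws}
%-----------------------------------------------------------

From $\nabla\cdot D=3v$, $Dv=p$ and $|v|^2=1-(1-a\cdot v)F_a$ we find
\[
L_c\pp=3\phi-\mu+\mu F_a,\qquad
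L_c\,p_i=(3\phi-\mu)v_i+\mu a_iF_a .
\]
For $c=c_{G(t)}$ we have $\int vG(t)\,dp=a$ and
$\mu\int F_aG(t)\,dp=\mu-3\phi$. Both expressions therefore have zero
integral against $G(t)$. Taking $u=\pp$ and $u=p_i$ in~\eqref{identity}
proves~\eqref{conservation}.

%-----------------------------------------------------------
\subsection{Completion of the proof}
%-----------------------------------------------------------

By conservation of energy and $L^1$ continuity, the function
\[
t\longmapsto\mathcal T_R(G(t))=E-\int_{\pp\leq R}\pp G(t)\,dp
\]
is continuous. For each $t$ it decreases to zero as $R\to\infty$. By
Dini's theorem the convergence is uniform on $[0,T]$, which
is~\eqref{tails}.

Lemma~\ref{algebra} and~\eqref{conservation} give $\Delta>0$ and the
first inequality in~\eqref{Phibound}. Denote the middle term
of~\eqref{Phibound} by $X$. Since $0\leq X\leq\Phi_{G(t)}\leq\mu/3$,
\[
X\geq\frac3\mu X^2
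=\frac{4\mu}{3R^2}\left(\frac{\Delta}{4E}-\mathcal T_R(G(t))\right)_+^2 ,
\]
and the second inequality follows because $4/3>9/8$. Finally, given
$T>0$, use~\eqref{tails} to choose $R>1$ with
$\mathcal T_R(G(t))\leq\Delta/(8E)$ on $[0,T]$. Then
\[
\Phi_{G(t)}\geq\delta_T:=\frac{\mu\Delta}{12ER}>0,\qquad 0\leq t\leq T .
\]
The proof of Theorem~\ref{mainthm} is complete. \qed

\end{document}
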